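\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathrm{val}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Damped Divergence Minimization for Simpler Maximum Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem (Liu Sidford 2020) that maximum flow in an $m$-edge directed graph with integer capacities at most $U$ can be solved in $m^{4/3+o(1)}U^{1/3}$ time. Apart from classical flow routines, we use only the smoothed $\ell_2$-$\ell_p$ flow solver (Kyng, Peng, Sachdeva, Wang 2019) on which the original proof also rests.

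Earlier proofs from this solver follow a weighted central path in a preconditioned graph. We fix the unweighted logarithmic barrier, add a $p$-th power damping term to each step, and never return to the central path. Testing the optimality condition of a step against a single path shows that the step is feasible. Testing it against the step itself shows that the error caused by damping is paid for by the flow gained. Summing over the steps then gives the theorem.
\end{abstract}

\section{Introduction}

In this paper we revisit the \emph{maxflow} problem: route as much flow as possible from a vertex $a$ to a vertex $b$ in a directed graph with $m$ edges and integer capacities at most $U$. Liu and Sidford \cite{LS20} solved it in $m^{4/3+o(1)}U^{1/3}$ time by an interior point method (IPM) that repeatedly reweights its barrier. We obtain the same bound, for all $U$, from a single loop with no weights.

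\subsection{History, Context, and Significance}

\paragraph{Weighted Central Paths.}
For sparse unit capacity graphs, the $O(m^{3/2})$ bound of the 1970s (see \cite{ET75}) stood until M\k{a}dry \cite{Mad13,Mad16} lowered the exponent to $10/7$ by reweighting congested edges inside an IPM. Liu and Sidford used the solver of \cite{KPSW19} to choose the weights, reaching $11/8$ \cite{LS19} and then $4/3$ \cite{LS20}. Kathuria \cite{Kat20} found the exponent $4/3$ independently, and \cite{KLS20} is the joint version. Axiotis, M\k{a}dry and Vladu \cite{AMV20} extended it to unit capacity minimum cost flow.

\paragraph{Almost Linear Time.}
Maxflow with polynomially bounded capacities can now be solved in $m^{1+o(1)}$ time \cite{CKL22,BCK24}, and those algorithms have recently been simplified. Li and Wice \cite{LW26} remove the outer IPM, given the dynamic min-ratio cut structure of \cite{BCK24} and an approximate flow algorithm for balanced directed graphs. Kyng, Meierhans, Probst Gutenberg and Sulser \cite{KMPS26} extract min-ratio cycles from the internals of a dynamic distance oracle. These algorithms are much faster than ours, but they maintain hierarchies of graph sparsifiers under updates. Our aim is to show how little is needed to get from a static undirected solver to the exponent $4/3$.

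\subsection{Our Results}

We reprove the main theorem of \cite{LS20}.

\begin{theorem}[Maximum Flow]\label{thm:main}
A maximum $a$-$b$ flow in a directed graph with $m$ edges and integer capacities at most $U$ can be computed in $m^{4/3+o(1)}U^{1/3}$ time.
\end{theorem}

Standard reductions derive it from the following statement.

\begin{theorem}[Additive Approximation]\label{thm:approx}
Let $m\ge4$ and $m^{-2}\le\eps<1$. In an undirected graph with $m$ edges and capacities in $[\eps,1]$, a feasible flow whose value is within $10\eps m$ of the maximum can be computed in $m^{1+o(1)}\eps^{-1/2}$ time.
\end{theorem}

As in \cite{LS20,KPSW19}, time counts arithmetic operations. Our reduction to the solver of \cite{KPSW19} is deterministic, while the published solver succeeds with high probability. Liu and Sidford obtain a deterministic algorithm by noting that \cite{CGL20} derandomizes the solver at an $m^{o(1)}$ cost. We do not reprove that remark. It concerns only the solver, so it applies equally here.

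\subsection{Comparison to Previous Work}

\paragraph{What We Borrow:}
Stepping by the full Bregman divergence of the barrier is the idea of \cite{LS20,Kat20}. Bounding the squared congestion of an edge by its flow times its potential drop is from \cite[Lemmas 5.4 and 5.6]{LS20}, which build on \cite{Mad16,LS19}. Quadratic extensions appear in \cite{BCLL18}, and \cite{LS20} credits Yin Tat Lee with suggesting them. Regularizing the step directly by an $\ell_p$ term, over circulations, is from \cite{AMV20}, whose method also reweights and preconditions. Without damping, our outer loop is the Bregman proximal point method \cite{CZ92}. Our inner loop is the proximal gradient method \cite{Nes13}. We prove everything we need about these ideas.

\paragraph{What We Remove:}
Our main observation is that the loss of centrality caused by the $\ell_p$ term need not be repaired, because it can be charged to the flow gained. This removes three parts of the argument of \cite{LS20}.
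\begin{itemize}
\item \emph{Weights.} The barrier is fixed. There is no minimax problem, weight budget, weight reduction or centrality invariant.
\item \emph{Preconditioning.} A step offers a price per unit of flow and accepts whatever amount results. We never have to show that a given amount can be routed, so we need neither preconditioning edges nor a search for the optimal value.
\item \emph{The generalized solver.} Our damping term is exactly the one that \cite{KPSW19} handles. Lemma~\ref{lem:solve} below takes the place of Theorem 2 and Appendices B--D of \cite{LS20}, and it needs only the inverse polynomial accuracy stated in \cite{KPSW19}.
\end{itemize}

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} motivates the method. Section~\ref{sec:tools} states the cited tools and defines the quadratic extension. Section~\ref{sec:main} proves both theorems. Appendix~\ref{sec:missing} recalls the standard reduction to undirected graphs.

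\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs and Flows.}
Unless stated otherwise, $G$ is an undirected graph as in Theorem~\ref{thm:approx}, with edge set $E$, capacities $u_e\in[\eps,1]$, and an arbitrary orientation of each edge. A \emph{flow} is a vector $f\in\R^E$ that is conserved at every vertex other than $a$ and $b$. Flows form a linear space. The \emph{value} $\val(f)$ is the net flow out of $a$. It is linear in $f$, and $|\val(f)|\le\|f\|_1$.

We use flow decomposition: every flow $x$ is a positive combination of unit flows along simple cycles and simple paths between $a$ and $b$, each of which traverses its edges in the direction of $x$.

\paragraph{The Maximum Flow Problem.}
The \emph{residual capacities} of $f$ are $c_e=u_e-|f_e|$. The flow is \emph{feasible} if all $c_e\ge0$, and \emph{strictly feasible} if all $c_e>0$. For the analysis we fix a feasible flow $f^*$ of maximum value.

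\paragraph{The Barrier.}
Let $\phi(f)=\sum_e\phi_e(f_e)$, where $\phi_e(t)=-\ln(u_e-t)-\ln(u_e+t)$. Then $\nabla\phi(0)=0$. For strictly feasible $f$,
\begin{equation}\label{eq:barrier}
\ip{\nabla\phi(f)}{f^*-f}=\sum_e\left(\frac{f^*_e-f_e}{u_e-f_e}+\frac{f_e-f^*_e}{u_e+f_e}\right)\le m,
\end{equation}
because in each summand both fractions are at most $1$ and one is at most $0$.

\section{Algorithm Derivation and Motivation}\label{sec:overview}

This section is informal, and the proofs do not depend on it.

\paragraph{Progress by raising a price.}
Given a flow $f$ and a price $\theta$, consider adding the flow $x$ that minimizes $\phi(f+x)-\ip{\nabla\phi(f)}{x}-\theta\,\val(x)$. As a linear function on flows, $\nabla\phi$ then increases by $\theta\,\val$. Starting from $0$, after steps of total price $\lambda$, \eqref{eq:barrier} gives $\val(f^*-f)\le m/\lambda$. So we want total price $1/\eps$. However, we can compute a step quickly only when $|x_e|\lesssim c_e$, where the Hessian of $\phi$ is stable.

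\paragraph{Damping.}
The potential drop that $x$ induces across an edge is about $|x_e|/c_e^2$, and it cannot exceed the total drop $\theta$. If we also force $|x_e|\le r$, then $x_e^2/c_e^2\le\theta r$, which allows prices near $1/r$. Reaching total price $1/\eps$ then takes $r/\eps$ steps, while filling an edge takes $1/r$ steps. These balance at $r=\sqrt\eps$. We force $|x_e|\le r$ by a penalty proportional to $(x_e/r)^p$, and carry its gradient along as an error term.

\section{Technical Ingredients}\label{sec:tools}

\subsection{Cited tools}

The one substantial result that we cite is the following.

\begin{theorem}[{\cite[Theorem 1.1, arXiv version]{KPSW19}}, with zero demands]\label{thm:kpsw}
Fix a constant $C$. Suppose we are given an $m$-edge graph, $p\ge2$, vectors $\gamma\in\R^E$ and $\rho\in\R^E_{\ge0}$, and a circulation $y$, with all entries bounded by $2^{\mathrm{poly}(\log m)}$. Let
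\[
M(z)=\sum_e\left(\gamma_ez_e+\rho_ez_e^2+|z_e|^p\right),
\]
and let $M^*$ be its minimum over circulations. In $2^{O(p^{3/2})}m^{1+O(1/\sqrt p)}$ time one can compute a circulation $y'$ with $M(y')-M^*\le m^{-C}(M(y)-M^*)+m^{-C}$.
\end{theorem}

We also use three standard deterministic routines.
\begin{itemize}
\item A maximum flow can be found in $O(m^2\log m)$ time \cite{ST83}.
\item A flow can be made acyclic, by cancelling cycles, in $O(m\log m)$ time \cite{ST83}.
\item With integer capacities, a feasible flow of value $t$ can be rounded to a feasible integral flow of value at least $\lfloor t\rfloor$ in $O(m\log m)$ time \cite{KP15}.
\end{itemize}
The last two give the following known reduction \cite{Lin09}, proved in Appendix~\ref{sec:missing}.

\begin{lemma}\label{lem:undirected}
Directed maxflow with $m$ edges and integer capacities at most $U$ reduces in $O(m\log m)$ time to undirected maxflow with at most $3m$ edges and capacities in $\{1,\dots,U\}$.
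\end{lemma}

\subsection{Quadratic extension}

Fix a strictly feasible flow $f$ with residual capacities $c_e$. Define $D_e:\R\to\R$ by
\[
D_e(0)=D_e'(0)=0\qquad\text{and}\qquad D_e''(t)=\phi_e''(f_e+\bar t\,),
\]
where $\bar t$ is the point of $[-c_e/2,c_e/2]$ nearest to $t$. Let $D(x)=\sum_eD_e(x_e)$. Each $D_e'(t)$ takes $O(1)$ operations to evaluate, and
\begin{equation}\label{eq:agree}
\nabla D(x)=\nabla\phi(f+x)-\nabla\phi(f)\qquad\text{if }|x_e|\le c_e/2\text{ for all }e.
\end{equation}
Note that $\phi_e''(s)$ lies between $(u_e-|s|)^{-2}$ and $2(u_e-|s|)^{-2}$, and that $u_e-|f_e+\bar t\,|\in[c_e/2,3c_e/2]$. Hence
\begin{equation}\label{eq:hessian}
\frac{4}{9c_e^2}\le D_e''(t)\le\frac{8}{c_e^2}\qquad\text{for all }t\in\R.
\end{equation}

\section{Damped Divergence Minimization}\label{sec:main}

Throughout this section we set
\[
p=2\lceil\sqrt{\ln m}\,\rceil,\quad r=\sqrt\eps,\quad K=\eps^{-1/(p-1)},\quad L=2+2\ln\frac1\eps,\quad \delta=\frac{r}{36KL},\quad \eta=\frac{\delta\eps^3}{72}.
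\]
Since $m^{-2}\le\eps<1$, we have $1\le K,L\le m^{o(1)}$. The price will grow at rate $\delta$, and $\eta\ge m^{-O(1)}$ is the accuracy to which steps are computed.

For a strictly feasible flow $f$ and a price $\theta>0$, the \emph{step from $f$ at price $\theta$} is the flow $x$ that minimizes
\[
J(x)=D(x)+\frac{\theta r}{p}\sum_e\left(\frac{x_e}{r}\right)^p-\theta\,\val(x).
\]
The minimum is over all flows, with no constraint on capacity or value. By \eqref{eq:hessian}, the minimizer exists and is unique. The next lemma is the core of the proof.

\begin{lemma}[Exact step]\label{lem:step}
Let $x$ be the step from $f$ at a price $\theta\le1/(36r)$.
\begin{enumerate}
\item[(a)] For every edge $e$, we have $|D_e'(x_e)|\le\theta$ and $|x_e|\le\min\{r,c_e/4\}$.
\item[(b)] For every flow $g$ with $\|g\|_\infty\le2$,
\[
\theta\,\val(g)\le\ip{\nabla D(x)}{g}+\frac{2K\theta}{r}\val(x)+2\eps\theta m.
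\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_e=\theta(x_e/r)^{p-1}$, so that $h$ is the gradient of the damping term. Optimality of $x$ says that
\begin{equation}\label{eq:opt}
\ip{\nabla D(x)+h}{g}=\theta\,\val(g)\qquad\text{for every flow }g.
\end{equation}
Both $D_e'(x_e)$ and $h_e$ have the sign of $x_e$, the latter because $p$ is even.

For (a) we may assume $x_e\ne0$. Take $g$ to be the unit flow along a path or cycle through $e$ in a decomposition of $x$. Every edge contributes nonnegatively to the left side of \eqref{eq:opt}, and $\val(g)\le1$. Therefore
\[
|D_e'(x_e)|+|h_e|\le\theta.
\]
In particular $|h_e|\le\theta$, which means $|x_e|\le r$. By \eqref{eq:hessian},
\[
\frac{4x_e^2}{9c_e^2}\le|x_e|\,|D_e'(x_e)|\le r\theta\le\frac1{36},
\]
so $|x_e|\le c_e/4$.

For (b), first take $g=x$ in \eqref{eq:opt} to get $\ip hx\le\theta\,\val(x)$. If $|x_e|\ge r/K$, then $|h_e|\le(K/r)h_ex_e$. Otherwise $|h_e|\le\theta K^{1-p}=\eps\theta$. Summing over the edges,
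\[
\|h\|_1\le\frac{K\theta}{r}\val(x)+\eps\theta m.
\]
Now apply \eqref{eq:opt} to the given $g$, and use $\ip hg\le2\|h\|_1$.
\end{proof}

\subsection{Efficient Damped Steps}

We next show that a step can be approximated quickly, and that the approximation is as useful as the step. In both lemmas $x$ is the step from $f$ at price $\theta$, and we assume
\begin{equation}\label{eq:range}
c_e\ge\eps/3\ \text{ for all }e\qquad\text{and}\qquad\delta\le\theta\le1/(36r).
\end{equation}

\begin{lemma}[Computing a step]\label{lem:solve}
Under \eqref{eq:range}, a flow $\hx$ with $\|\hx-x\|_1\le\eta$ can be computed in $m^{1+o(1)}$ time.
\end{lemma}

\begin{proof}
Write $\|z\|_c^2=\sum_ez_e^2/c_e^2\ge\|z\|_2^2$. For a flow $y$, let $\gap(y)=J(y)-J(x)$. By \eqref{eq:hessian} and optimality of $x$, we have $\gap(y)\ge\frac29\|y-x\|_c^2$. By Lemma~\ref{lem:step}(a), $\gap(0)\le\theta\,\val(x)\le\theta rm\le m$.

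Let $M_y(z)$ be $J(z)$ with the term $D(z)$ replaced by $D(y)+\ip{\nabla D(y)}{z-y}+4\|z-y\|_c^2$. By \eqref{eq:hessian},
\[
J(z)\le M_y(z)\le J(z)+4\|z-y\|_c^2.
\]
Let $M_y^*$ be the minimum of $M_y$ over flows. Taking $z=y+(x-y)/36$ and using convexity of $J$,
\[
M_y^*\le J(y)-\frac{\gap(y)}{36}+\frac{18\,\gap(y)}{36^2}=J(y)-\frac{\gap(y)}{72}.
\]
Put $\zeta=\eta^2/(1000m)$. Starting from $y=0$, repeatedly replace $y$ by a flow $y'$ with
\begin{equation}\label{eq:inner}
M_y(y')-M_y^*\le\tfrac12\left(M_y(y)-M_y^*\right)+\zeta.
\end{equation}
Since $M_y(y)=J(y)$ and $J(y')\le M_y(y')$, this gives $\gap(y')\le(1-\frac1{144})\gap(y)+\zeta$. So the gap never exceeds $m$, and after $\lceil144\ln(m/\zeta)\rceil=O(\log m)$ rounds it is at most $145\zeta$. At that point $\|y-x\|_1^2\le m\|y-x\|_c^2\le\frac92\cdot145\,m\zeta\le\eta^2$, and we return $y$.

It remains to achieve \eqref{eq:inner}. Flows in $G$ are exactly the circulations of the graph in which $a$ and $b$ are identified.\footnote{To avoid loops and parallel edges, replace each edge by a path of three edges, each bearing a third of its term in $M_y$. This multiplies $\sigma$ by $3^{1/p}$.} The damping term equals $\sum_e(z_e/\sigma)^p$ for $\sigma=r(p/(\theta r))^{1/p}\in[r,p/\delta]$. Thus, in the variable $z/\sigma$ and up to an additive constant, $M_y$ has the form required by Theorem~\ref{thm:kpsw}. Its coefficients and starting point are polynomially bounded, by \eqref{eq:hessian}, \eqref{eq:range} and $\|y\|_\infty\le r+\sqrt{9m/2}$. Also $\zeta\ge m^{-O(1)}$. So one call achieves \eqref{eq:inner}, and for our $p$ it takes $m^{1+o(1)}$ time.
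\end{proof}

\begin{lemma}[Approximate step]\label{lem:inexact}
Assume \eqref{eq:range}, and let $\hx$ be a flow with $\|\hx-x\|_1\le\eta$. Then $f'=f+\hx$ is strictly feasible, $\|\nabla\phi(f')-\nabla\phi(f)\|_\infty\le2\theta$, and every flow $g$ with $\|g\|_\infty\le2$ satisfies
\begin{equation}\label{eq:progress}
\theta\,\val(g)\le\ip{\nabla\phi(f')-\nabla\phi(f)}{g}+\frac{2K\theta}{r}\val(\hx)+3\eps\theta m.
\end{equation}
\end{lemma}

\begin{proof}
We have $|\hx_e|\le c_e/4+\eta\le c_e/2$. So $f'$ is strictly feasible, and $\nabla\phi(f')-\nabla\phi(f)=\nabla D(\hx)$ by \eqref{eq:agree}. By \eqref{eq:hessian} and \eqref{eq:range},
\[
\|\nabla D(\hx)-\nabla D(x)\|_1\le72\eta/\eps^2\le\eps\theta\qquad\text{and}\qquad|\val(\hx)-\val(x)|\le\eta\le\eps r/K.
\]
Hence $\|\nabla D(\hx)\|_\infty\le2\theta$ by Lemma~\ref{lem:step}(a). Replacing $x$ by $\hx$ changes the right side of Lemma~\ref{lem:step}(b) by at most $4\eps\theta\le\eps\theta m$, which gives \eqref{eq:progress}.
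\end{proof}

\subsection{Algorithm}

Let $\lambda_k=(1+\delta)^k$ and $\theta_k=\lambda_{k+1}-\lambda_k=\delta\lambda_k$. Let $T$ be the least integer with $\lambda_T\ge1/\eps$. Then $\lambda_T\le2/\eps$, and $\ln(1+\delta)\ge\delta/2$ gives $1+\delta T\le L$.

\begin{algorithm}[h]
\caption{$\textsc{DampedFlow}(G,\eps)$. Takes an undirected graph with capacities in $[\eps,1]$. Returns a feasible flow within $10\eps m$ of the maximum.}\label{algo:flow}
$f_0\gets0$\;
\For{$k=0,\dots,T-1$}{
$\hx\gets$ the step from $f_k$ at price $\theta_k$, to $\ell_1$ accuracy $\eta$\;
$f_{k+1}\gets f_k+\hx$\;
}
\Return $f_T$\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
We first check by induction that \eqref{eq:range} holds in every iteration $k<T$ of Algorithm~\ref{algo:flow}. Since $1\le\lambda_k<1/\eps$, we have $\delta\le\theta_k\le\delta/\eps\le1/(36r)$. By Lemma~\ref{lem:inexact} for the earlier iterations, $f=f_k$ is strictly feasible and $\|\nabla\phi(f)\|_\infty\le2\sum_{j<k}\theta_j\le2/\eps$. Hence
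\[
\frac1{c_e}=|\phi_e'(f_e)|+\frac1{u_e+|f_e|}\le\frac3\eps,
\]
as required. So $f_0,\dots,f_T$ are strictly feasible. There are $T\le L/\delta=m^{o(1)}\eps^{-1/2}$ iterations, and each takes $m^{1+o(1)}$ time by Lemma~\ref{lem:solve}.

Now let $F_k=\val(f^*-f_k)\in[0,2m]$ be the remaining flow, and let $\Gamma=\max_{0\le k\le T}\lambda_kF_k$. Fix $k$ attaining this maximum. Sum \eqref{eq:progress} over the iterations $j<k$, using the same flow $g=f^*-f_k$ in each. The gradients telescope and $2K\theta_j/r=\lambda_j/(18L)$, so
\[
(\lambda_k-1)F_k\le\ip{\nabla\phi(f_k)}{f^*-f_k}+\frac1{18L}\sum_{j<k}\lambda_j(F_j-F_{j+1})+3\eps m\lambda_k.
\]
On the right, the first term is at most $m$ by \eqref{eq:barrier}, and the last is at most $6m$. Summation by parts gives
\[
\sum_{j<k}\lambda_j(F_j-F_{j+1})=\lambda_0F_0-\lambda_kF_k+\delta\sum_{j<k}\lambda_jF_{j+1}\le(1+\delta T)\Gamma\le L\Gamma.
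\]
Therefore $\Gamma-2m\le7m+\Gamma/18$, and so $\Gamma\le10m$. In particular, $F_T\le\Gamma/\lambda_T\le10\eps m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:undirected}, we may assume that the graph is undirected, with $m\ge4$ edges and capacities in $\{1,\dots,U\}$. If $U>m^2$, the $O(m^2\log m)$ time algorithm already meets the bound.

Otherwise let $\eps=(mU)^{-2/3}$, so that $m^{-2}\le\eps\le1/U$. Divide the capacities by $U$, apply Theorem~\ref{thm:approx}, and scale back. In $m^{1+o(1)}(mU)^{1/3}$ time, this gives a feasible flow within $10\eps mU=10(mU)^{1/3}$ of the maximum. Round it to an integral flow. At most $10(mU)^{1/3}+1$ augmenting paths, each found in $O(m)$ time, then make it maximum.
\end{proof}

\section{Conclusion}

The exponent $4/3$ comes from one inequality: the squared congestion of a step is at most a constant times $\theta r$, its price times its largest edge flow. This yields additive error $O(\eps mU)$ in about $\eps^{-1/2}$ steps, and balancing against augmenting paths gives $(mU)^{1/3}$ steps. The remaining complexity lies inside Theorem~\ref{thm:kpsw}. We do not address the question, raised in \cite{LS20}, of whether Laplacian solvers alone suffice.

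\appendix
\section{Missing proofs}\label{sec:missing}

\begin{proof}[Proof of Lemma~\ref{lem:undirected}]
Let $G$ be the directed graph, where an edge with capacity in both directions counts as two arcs. Delete loops, arcs of capacity zero, arcs into $a$, and arcs out of $b$. For each remaining arc $(v,w)$ of capacity $u$, give an undirected graph $H$ three edges of capacity $u$, oriented as $(a,w)$, $(w,v)$ and $(v,b)$. Let $f^0$ saturate every edge of $H$ along its orientation. It is a flow, since each triple forms a walk from $a$ to $b$.

Let $G^+$ be the directed graph whose arcs are the reversals $(w,a)$, $(v,w)$ and $(b,v)$ of these edges, with the same capacities. Thus $G^+$ is $G$ together with some arcs into $a$ and some arcs out of $b$. Placing $(f^0_e-f_e)/2$ on the reversal of each edge $e$ is a bijection from the feasible flows $f$ of $H$ to those of $G^+$. The image of $f$ has value $(\val(f)-\val(f^0))/2$, so a maximum flow of $H$ gives a maximum flow of $G^+$.

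Cancel the cycles of this flow. The result is acyclic and has nonnegative value, so it decomposes into simple paths from $a$ to $b$. These paths use no arc into $a$ or out of $b$, so we have a maximum flow of $G$. Its value is an integer, so rounding makes it integral without loss.
\end{proof}

\end{document}
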